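# Phase and velocity laws for a bright soliton beam splitter of finite width

Claude

*Autonomous unpublished manuscript*

**Abstract.** A repulsive barrier can divide a bright matter-wave soliton into two fragments of equal atom number. We derive their relative phase and their velocities from the one-dimensional Gross–Pitaevskii equation at large incident velocity $v$. The formulas have no fitted parameters, and their error bounds are uniform in the barrier width $\sigma$, from nearly delta-like barriers to widths comparable with the soliton. For a Rosen–Morse barrier the phase is $\pi/2-1/v-c(\sigma)/\sqrt v$ in soliton units, with an explicit $c(\sigma)>0$. The last term originates at the barrier top and is common to smooth single-humped barriers of equal relative curvature. The speed difference is governed by a Langevin function of $\sigma v$, and in the delta limit the interaction cancels velocity filtering at leading order. We also obtain the mean slowing down, the speeds of the emerging solitons and the barrier area needed for equal splitting.

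## I. Introduction

Atom interferometers measure accelerations, rotations and fundamental constants through a phase difference between two paths [1]. Bright solitons of attractive condensates are appealing sources because they do not spread [2]. To read a signal from such a device, one must know what the beam splitter itself does to the two arms.

Splitting at a repulsive barrier has been examined with quantum fluctuations [3], for narrow barriers [4], in three dimensions [5] and with subwavelength potentials [6]. Polo and Ahufinger [7] simulated equal splitting at a Rosen–Morse barrier and found the reflected soliton to be the slower one. In the units used below, they fitted the phase difference by $-2\arctan(1/\bar v)+C_1+C_2\sqrt{\bar v}$, where $\bar v$ is the mean outgoing speed and $C_{1,2}$ are adjusted for each parameter set. Wales *et al.* [8] observed the speed difference and modeled it as velocity filtering, with interactions neglected during the collision.

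On the analytical side, Holmer, Marzuola and Zworski [9] proved that a delta barrier splits a fast soliton according to linear scattering theory. Their error is slightly larger than $v^{-1/2}$, so it hides the corrections to the phase and the velocities. Their simulations indicate an error of order $v^{-2}$ in the transmission [10]. Hogan and Murphy [11] treated fixed potentials of finite width, which a fast soliton crosses without splitting. Stationary nonlinear scattering by the Rosen–Morse barrier has been studied near transmission resonances [12].

Here we calculate the leading nonlinear corrections for barriers of finite width and bound the remainders. As in Ref. [9], we compare the collision with a linear one. We then go one order further and include the accumulation of atoms at the barrier top, which dominates the corrections at fixed width.

Section II defines the model, and Sec. III treats the transmission. Section IV gives the barrier area, the velocities and the phase difference. Section V relates the phase to a fringe, and Sec. VI concludes. All the formulas are proved in Appendices A–D.

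## II. Physical system

Consider $N$ atoms of mass $m$ with coupling $g_{1D}=2N\hbar\omega_ra_s<0$, where $\omega_r$ is the radial frequency and $a_s$ the scattering length. We measure lengths in units of $2\hbar^2/(m|g_{1D}|)$ and velocities in units of $|g_{1D}|/2\hbar$. As in the splitting analysis of Ref. [7], there is no axial trap. The Gross–Pitaevskii equation (GPE) is

$$
i\partial_tu=Hu-|u|^2u,\qquad H=-\tfrac12\partial_x^2+V_bW(x/\sigma), \tag{1}
$$

with $\|u\|^2=\int|u|^2dx=2$.

The profile $W$ is fixed, smooth and even. It satisfies $W(0)=1$, $W''(0)=-2$ and $W'(s)<0$ for $s>0$, and it decays exponentially together with its derivatives. Examples are the Rosen–Morse profile $\operatorname{sech}^2s$ and the Gaussian $e^{-s^2}$.

We set $\nu=\sigma\sqrt{2V_b}$ and let $v\to\infty$ in the range

$$
v^{-n}\le\sigma\le\sigma_0,\qquad|\nu-\sigma v|\le K, \tag{2}
$$

where $n,\sigma_0>0$ and $K\ge2$ are arbitrary constants. With $f=\operatorname{sech}$, $D=\ln^2v$ and $t_0=D/v$, the incident soliton is

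$$
u(x,-t_0)=e^{ivx+iv^2t_0/2}f(x+D). \tag{3}
$$

The fragments are examined at $t=t_0$. Errors are expressed through

$$
\epsilon=\sigma+1/v,\qquad\delta=\sqrt{\epsilon/v}, \tag{4}
$$

which obey $1/v\le\delta\le\epsilon$. The symbol $\tilde O(a)$ means $O(a)$ times a fixed power of $\ln v$. All bounds are uniform in the range (2).

For $k>0$, let $e_+(x,k)$ be the scattering state of $H$ that behaves as $e^{ikx}+S_Re^{-ikx}$ on the far left and as $S_Te^{ikx}$ on the far right. Put $e_-(x,k)=e_+(-x,k)$. The outgoing momentum amplitudes are

$$
A_{T,R}(\xi)=e^{ik^2t_0/2}\int e_\mp(x,k)\,u(x,t_0)\,dx,\qquad k=v+\xi>0 . \tag{5}
$$

They describe the far field if the interaction is switched off at $t_0$. With the measure $d\xi/2\pi$, the map (5) is unitary and diagonalizes $H$. The transmission, speeds and phase difference are

$$
T=\tfrac12\|A_T\|^2,\qquad v_j=v+\frac{\langle A_j,\xi A_j\rangle}{\|A_j\|^2},\qquad\Delta\phi=\arg\langle A_R,A_T\rangle , \tag{6}
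$$

with $j=T,R$. The incident envelope has Fourier transform $\hat f(\xi)=\pi\operatorname{sech}(\pi\xi/2)$ and normalized momentum distribution $p(\xi)=\frac\pi4\operatorname{sech}^2(\pi\xi/2)$.

From now on the height is tuned so that $T=1/2$. For large $v$, such a height exists in the range (2) for the Rosen–Morse barrier at every width, and for every profile at fixed width.

## III. Transmission coefficient

Without interactions, the same packet would have transmission $T_L=\int p(\xi)|S_T(v+\xi)|^2d\xi$. For every profile,

$$
T=T_L+\frac{C_T(\sigma)}{\sqrt v}+\tilde O(\delta^2). \tag{7}
$$

To define the coefficient, let $g(q)=q^{-1/2}f(\sigma\ln q)$ for $q>0$ and $g(q)=0$ for $q<0$. Let $\tilde g(q)=\pi^{-1}\,\mathrm{P}\!\int g(q')\,dq'/(q'-q)$ be its Hilbert transform. Then

$$
C_T=\frac{\sigma^{5/2}}{8\sqrt\pi}\int_{\mathbb R^3}\frac{\tilde g(q)\,g(q+a)\,g(q+b)\,g(q+a+b)}{\sqrt{|ab|}}\,dq\,da\,db . \tag{8}
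$$

As $\sigma\to0$,

$$
C_T\sim\tfrac12c_0\,\sigma^{3/2},\qquad c_0=\frac{\Gamma(1/4)^4}{12\,\pi^{3/2}}\approx2.59 .
$$

At any sufficiently small fixed width, therefore, linear theory is approached only as $v^{-1/2}$. The rate $v^{-2}$ reported for a delta barrier [10] does not survive a finite width. The reason is that the density at the top is enhanced by a factor of order $\sqrt{\sigma v}$ over a length of order $\sqrt{\sigma/v}$.

For the Rosen–Morse barrier, put $\kappa=\sigma k$ and $\lambda=\sqrt{\nu^2-1/4}$, which may be imaginary. The linear amplitudes are [13]

$$
S_T=\frac{\Gamma(\frac12-i\kappa+i\lambda)\,\Gamma(\frac12-i\kappa-i\lambda)}{\Gamma(-i\kappa)\,\Gamma(1-i\kappa)},\qquad S_R=-ie^{-h}S_T, \tag{9}
$$

where $h(k)=\ln(\sinh\pi\kappa/\cosh\pi\lambda)$. We write $h_0=h(v)$ and $\mu=h'(v)=\pi\sigma\coth(\pi\sigma v)$.

## IV. Splitting process

### A. Area of the Rosen–Morse barrier

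The area is $2V_b\sigma=(\lambda^2+1/4)/\sigma$. Equal splitting requires $\cosh\pi\lambda=e^{-h_0}\sinh\pi\sigma v$, with

$$
h_0=-\frac{2C_T(\sigma)}{\sqrt v\,\int p\operatorname{sech}^2(\mu\xi)\,d\xi}+\tilde O(\delta^2). \tag{10}
$$

The area is thus asymptotic to $v$ for $\sigma v\to0$ and to $\sigma v^2$ for $\sigma v\to\infty$. Equation (10) connects the linear and quadratic regimes seen in Ref. [7] and includes the nonlinear shift.

### B. Velocity of the fragments

For every profile,

$$
v_T-v_R=4\int p(\xi)\,\xi\,|S_T(v+\xi)|^2d\xi-\frac{2}{3v}+\tilde O(\epsilon\delta). \tag{11}
$$

The first term is the known velocity filtering [8]. The second arises because the reflected wave passes through the part of the soliton that has not yet reached the barrier. For the Rosen–Morse barrier the two combine into

$$
v_T-v_R=G(\gamma)+\tilde O(\epsilon\delta),\qquad\gamma=\pi\sigma\,L(\pi\sigma v). \tag{12}
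$$

Here $L(z)=\coth z-1/z$ is the Langevin function and $G(\gamma)=2\int p\,\xi\tanh(\gamma\xi)\,d\xi$. The function $G$ is increasing, with $G\simeq2\gamma/3$ for small $\gamma$.

Since $G(\gamma)$ is of order $\sigma^2/\epsilon$, it dominates the error when $\sigma\ge v^{-b}$ with any fixed $b<3/2$. Throughout that range the reflected fragment is slower for large $v$. For $\sigma\le v^{-3/2}$, filtering alone predicts $v_T-v_R\simeq2/(3v)$. The interaction cancels this value and leaves only $\tilde O(v^{-2})$.

The rest of this subsection concerns the Rosen–Morse barrier. Up to constant phases, a common delay and an $L^2$ error $\tilde O(\delta)$, the transmitted and reflected envelopes are $F_\sigma$ and its complex conjugate, where

$$
F_\sigma(y)=\frac1{(2\pi)^{3/2}}\int\hat f(\xi)\,\Gamma(\tfrac12-i\sigma\xi)\,e^{\pi\sigma\xi/2+i\xi y}\,d\xi \tag{13}
$$

and $y$ is measured along the direction of motion. The mean speed is

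$$
\frac{v_T+v_R}2=v-\frac1v\left[\frac13-\frac12\int|F_\sigma|^4dy\right]+\tilde O(\delta/v). \tag{14}
$$

The bracket is positive at every width and tends to $1/6$ as $\sigma\to0$. The fragments slow down because splitting costs binding energy.

A fragment also contains radiation, so its center of mass need not move with the soliton inside it. That soliton is identified by an eigenvalue of the Zakharov–Shabat problem [14]. For sufficiently small $\epsilon$, each fragment contains a soliton of amplitude $\sqrt2-1$, as for the delta barrier [9], with speed

$$
v^{\rm sol}_{T,R}=v\pm\Big(1-\frac1{\sqrt2}\Big)\gamma-\frac{3\sqrt2-4}{2v}. \tag{15}
$$

The error in both amplitude and speed is $O(\epsilon^2)+\tilde O(\epsilon\delta)$.

### C. Phase difference

For a symmetric barrier, unitarity makes $S_T\overline{S_R}$ purely imaginary at every $k$. The linear phase $\phi_L=\arg[S_T(v)/S_R(v)]$ is therefore $\pm\pi/2$. It is $+\pi/2$ for the Rosen–Morse barrier and, at fixed width and large $v$, for every profile. Any departure of $\Delta\phi$ from this value is due to the interaction.

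Our main result, valid for every profile, is

$$
\Delta\phi=\phi_L-\frac1v-\frac{C_\phi(\sigma)}{\mathcal V(\sigma)\sqrt v}+\tilde O\Big(\frac\sigma v+\frac1{v^2}\Big). \tag{16}
$$

Here $\mathcal V(\sigma)=\int p\operatorname{sech}(\pi\sigma\xi)\,d\xi$ and

$$
C_\phi=\frac{\sigma^{3/2}}{4\sqrt\pi}\int_\triangle\frac{dx_1\,dx_2}{\sqrt{x_1x_2x_3(1-x_1)(1-x_2)}}\int_{-\infty}^{\infty}f(\eta)\prod_{i=1}^3f(\eta+\sigma\ln x_i)\,d\eta , \tag{17}
$$

where $\triangle$ is the triangle $x_i>0$, $x_1+x_2+x_3=1$.

The ratio $C_\phi/\sigma^{3/2}$ lies between two positive constants for $\sigma\le\sigma_0$. The two corrections in Eq. (16) thus have the same sign. Together they give $\Delta\phi-\phi_L$ with relative error $\tilde O(v^{-1/3})$ in the whole range (2).

#### 1. Narrow barriers

For a Rosen–Morse barrier with $\sigma\to0$ and $v\to\infty$,

$$
\frac\pi2-\Delta\phi\sim\frac1v+c_0\frac{\sigma^{3/2}}{\sqrt v}. \tag{18}
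$$

The first term is the mean cross-phase shift that the incident wave gives to the reflected one. It dominates for $\sigma\ll v^{-1/3}$.

#### 2. Barriers of fixed width

At fixed $\sigma$ the barrier top dominates, and $\Delta\phi$ approaches $\pi/2$ from below at the exact rate $v^{-1/2}$. The coefficient depends on the barrier only through $\sigma$, which is fixed by the ratio of height to curvature at the top. It is the same for Gaussian and Rosen–Morse barriers.

Our definition of the phase differs from that of Ref. [7], where it is read from the fragments at a given separation. Reading phases at two centers $x_T$ and $-x_R$ adds the carrier term $v(x_T-x_R)$, which changes with the separation when the speeds differ. Definition (6) has no such term.

## V. Recombination

Suppose that a phase $\phi_{\rm ext}$ is imprinted on the reflected arm and that an ideal recombiner forms $(A_T\pm ie^{i\phi_{\rm ext}}A_R)/\sqrt2$. The output fractions are

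$$
P_\pm=\tfrac12\big[1\pm|\langle A_R,A_T\rangle|\sin(\Delta\phi-\phi_{\rm ext})\big]. \tag{19}
$$

Equation (16) is therefore the fringe offset produced by the splitter. For the Rosen–Morse barrier the contrast is $\mathcal V(\sigma)+\tilde O(\delta)$, with $\mathcal V=1-\pi^2\sigma^2/6+O(\sigma^4)$. In a trapped interferometer, the evolution in the arms and the second collision add further contributions, which are not calculated here.

## VI. Conclusions

We have obtained parameter-free laws, with proved error bounds, for the equal splitting of a fast soliton at a barrier of finite width. Two nonlinear effects set the phase. The crossing of the incident and reflected waves lowers it by $1/v$, and also reduces the speed difference by $2/(3v)$. The accumulation of atoms at the top shifts both the phase and the transmission by terms of order $\sigma^{3/2}/\sqrt v$.

The results are asymptotic in $v$ and describe the fragments just after they separate. The constants in the error bounds have not been evaluated, and slow solitons are not covered.

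## Appendix A: Scattering states

In this appendix $|\xi|\le D$. We put $s=x/\sigma$, $\kappa=\sigma k$, $s_1=D/(4\sigma_0)$ and $\ell=\sigma s_1\le D/4$. A quantity is *negligible* if it is smaller than every power of $1/v$. Negligible terms are often omitted.

A barrier is *thick* if $\sigma v\ge(\ln v)^{N_0}$, and *thin* otherwise. The logarithmic powers in the estimates for thick barriers do not depend on $N_0$. We fix $N_0$ so large that all terms $\tilde O(\nu^{-1/2})$ below tend to zero. For thin barriers, $\epsilon$ and $\delta$ are $\tilde O(1/v)$.

### 1. Elementary bounds

The height $V_b$ is bounded by a power of $v$, so the potential is negligible for $|x|\ge\ell$. Iterating the Volterra equation from infinity shows that there $e_\pm$ and $\partial_xe_\pm$ equal their plane-wave forms, up to negligible, exponentially decaying errors.

Up to constant phases, the even and odd parts of $e_+$ are real solutions of $\psi''+Q\psi=0$, where $Q=k^2-2V_bW$, with unit amplitude at infinity. For $x>0$ we have $(\psi'^2+Q\psi^2)'=Q'\psi^2\ge0$, so $\psi'^2+Q\psi^2\le k^2$. On the interval next to the origin where $Q<0$, $|\psi'|$ increases. Hence $|\psi'|\le k$ everywhere, and $|\psi|\le k/\sqrt Q$ where $Q>0$. This gives

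$$
\begin{aligned}
e_\pm&=O(1+v\ell)=\tilde O(1)&&\text{(thin)},\\
e_\pm&=O(1)\quad\text{for }|s|\ge1&&\text{(thick)}.
\end{aligned} \tag{A1}
$$

Call a function $\varphi$ of bounded norm *admissible* if it is negligible in $L^2(y<-D/2)$ and $\hat\varphi$ is negligible in $L^2(|\xi|>D)$. Then, up to a negligible $L^2$ error,

$$
\varphi(\pm x-D)e^{\pm ivx}=\int_{-D}^D\hat\varphi(\xi)\,e^{-i\xi D}\,\overline{e_\mp(x,k)}\,\frac{d\xi}{2\pi}. \tag{A2}
$$

Indeed, the coefficient of $\overline{e_\mp}$ for $|\xi|\le D$ can be computed with plane waves, and it already exhausts the norm.

### 2. The inverted oscillator

We use the unitary, parity-preserving transform that turns inverted-oscillator evolution into dilation [15]:

$$
\mathcal Km(X)=\frac1{\sqrt\pi}\int m(q)\,e^{i(X+q)^2-iX^2/2}\,dq . \tag{A3}
$$

Put $Z=1+|X|$. If $|m|+|qm'|\le|q|^\beta$, with $-3/4\le\beta\le-1/4$ or $\beta=1/2$, then

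$$
\mathcal Km=O(Z^\beta+Z^{-1-\beta}). \tag{A4}
$$

To prove this, divide the line into dyadic intervals $r\le|q|\le2r$. The integral of $e^{i(X+q)^2}$ over any subinterval is $O(\min\{r,1/Z\})$ for $r\le Z/8$, $O(1)$ for $Z/8<r<2Z$, and $O(1/r)$ for $r\ge2Z$. Integration by parts multiplies each bound by $O(r^\beta)$, and summing over $r$ gives (A4). If the majorant is a sum of powers, the bounds add.

Let $E_\omega=\mathcal K[q^{-1/2-i\omega}1_{q>0}]$. This is a parabolic cylinder function, solving $E''+(X^2+2\omega)E=0$. By (A4), $E_\omega=O(Z^{-1/2})$ and $E_\omega'=O(Z^{1/2})$, up to a factor $1+|\omega|$.

The endpoint $q=0$ and the stationary point $q=-X$ give, for large $|X|$,

$$
e^{-i\pi/4}|X|^{1/2}E_\omega\simeq
\begin{cases}
t_\omega e^{i\Xi},&X>0,\\
e^{-i\Xi}-ie^{-\pi\omega}t_\omega e^{i\Xi},&X<0 .
\end{cases} \tag{A5}
$$

Here $\Xi=X^2/2+\omega\ln|X|$ and $t_\omega=2^{i\omega}e^{\pi\omega/2}\Gamma(\frac12-i\omega)/\sqrt{2\pi}$. All the coefficients have modulus at most one. The Liouville–Green error is controlled by $\int_{|X|}^\infty|P^{-1/4}(P^{-1/4})''|$ with $P=X^2+2\omega$ [16]. After expanding the phase and amplitude, the error in (A5) is $O((1+\omega^2)/X^2)$ for $|X|\ge2(1+|\omega|)$.

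### 3. The top of a thick barrier

We apply the comparison-equation method [17]. Put $\omega=\kappa-\nu=\tilde O(1)$, and define smooth odd functions $\chi,\chi_1$ of $s$ by

$$
\chi\chi'=\operatorname{sgn}(s)\sqrt{1-W},\quad\chi'(0)=1,\qquad(\chi\chi_1)'=\frac{1-\chi'^2}{\chi\chi'} .
$$

On $|s|\le2s_1$ these functions, their derivatives and $1/\chi'$ are $\tilde O(1)$. For $Y=\nu^{1/2}\chi+\omega\nu^{-1/2}\chi_1$, direct expansion gives

$$
Y'^2(Y^2+2\omega)=\kappa^2-\nu^2W+\tilde O(1).
$$

Thus $\psi=(\nu/Y')^{1/2}\Psi(Y)$ solves the stationary equation if $\Psi''+(Y^2+2\omega+\rho)\Psi=0$, with a known function $\rho=\tilde O(1/\nu)$.

Set $\rho=0$ outside $|s|\le2s_1$. Its $L^1(dY)$ norm is then $\tilde O(\nu^{-1/2})$, and that of $\rho E_\omega$ is $\tilde O(\nu^{-3/4})$. By Mehler's formula, the propagator of $\mathcal H=-\frac12(\partial_Y^2+Y^2)$ has a kernel of modulus $(2\pi\sinh\tau)^{-1/2}$. Hence

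$$
R_\omega=i\int_0^\infty e^{-i(\mathcal H-\omega)\tau}d\tau
$$

is a right inverse of $\mathcal H-\omega$, bounded from $L^1$ to $L^\infty$ uniformly in $\omega$. Iterating $\Psi=E_\omega+\frac12R_\omega(\rho\Psi)$ yields an exact solution with $\Psi=E_\omega+\tilde O(\nu^{-3/4})$.

For $s_1\le|s|\le2s_1$, use $|\chi\chi'|=1$ and $(\chi\chi_1+\ln|\chi|)'=1/(\chi\chi')$. They give

$$
\Xi(Y)=\kappa|s|+\vartheta_0+\omega\tau_0+\tilde O(1/\nu),
$$

where $\vartheta_0$ and $\tau_0=O(\ln\nu)$ do not depend on $k$. Equation (A5) then determines the plane-wave coefficients of $\psi$ up to $\tilde O(\nu^{-1/2})$.

We now express $e_+$ through $\psi(s)$ and $\psi(-s)$. With $X=\sqrt\nu\,\chi(s)$ and $\vartheta=\vartheta_0-\pi/4$, we obtain for $|s|\le1$

$$
e_\pm=e^{i\vartheta+i\omega\tau_0}\,\nu^{1/4}\big[E_\omega(\pm X)+\tilde O(\nu^{-1/2}Z^{1/2})\big]. \tag{A6}
$$

Here we used $Y-X=\tilde O(\nu^{-1/2})$ and $\chi'=1+O(Z/\sqrt\nu)$. Since $Z=O(\sqrt\nu)$, the whole bracket is $\tilde O(Z^{-1/2})$. The same matching gives

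$$
|S_T|^2=\tfrac12(1+\tanh\pi\omega),\qquad S_T\overline{S_R}=\tfrac i2\operatorname{sech}\pi\omega , \tag{A7}
$$

both up to $\tilde O(\nu^{-1/2})$.

### 4. Variation of the amplitudes

For thin and thick barriers alike, (A1) and (A6) imply $\int_{-\ell}^\ell|e_\pm|^2dx=\tilde O(\sigma)$. As in the dwell-time identity [18], consider the Wronskian of $e_+(x,k)$ and $e_\mp(x,v)$. Its change across $[-\ell,\ell]$ is

$$
(k^2-v^2)\int_{-\ell}^{\ell}e_+(x,k)\,e_\mp(x,v)\,dx=\tilde O(v\sigma).
$$

Evaluated with plane waves, the same change is $-2iv[S_{T,R}(k)-S_{T,R}(v)]+\tilde O(v\epsilon)$. Therefore

$$
S_j(v+\xi)=S_j(v)+\tilde O(\epsilon). \tag{A8}
$$

## Appendix B: Expansion in the interaction

Define the linear solution

$$
u_L=\int_{-D}^D\hat f(\xi)\,e^{-i(k^2t+\xi^2t_0)/2}\,e_+(x,k)\,\frac{d\xi}{2\pi}. \tag{B1}
$$

By the complex conjugate of (A2), $w=u-u_L$ is negligible at $t=-t_0$. Since $e_+=S_T\overline{e_-}+S_R\overline{e_+}$, the outgoing amplitudes of $u_L$ are $A^L_j=S_j\hat fe^{-i\xi^2t_0/2}1_{|\xi|\le D}$.

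Let $M$ and $M_L$ be the suprema of $|u|$ and $|u_L|$ for $|t|\le t_0$. Equations (A1) and (A6) give $M_L^2=\tilde O(\sqrt{1+\sigma v})=\tilde O(v\delta)$. From

$$
i\partial_tw=(H-|u|^2)w-|u|^2u_L
$$

we obtain $\|w\|\le2\sqrt2\,t_0MM_L$, up to a negligible term.

Energy conservation, $V_bW\ge0$ and the inequality $\|u\|_\infty^2\le\|u\|\|\partial_xu\|$ give $\|\partial_xu\|=O(v)$. Also $\|\partial_xu_L\|=O(v)$. Applying the same inequality to $w$ gives $M=O(1+M_L+\sqrt{DMM_L})$. Consequently

$$
M^2=\tilde O(v\delta),\qquad\|w\|=\tilde O(\delta). \tag{B2}
$$

In Duhamel's formula, replacing $|u|^2u$ by $|u_L|^2u_L$ costs $O(t_0(M^2+M_L^2)\sup_t\|w\|)$. Thus, in $L^2$,

$$
\begin{gathered}
A_j=A_j^L+B_j+\tilde O(\delta^2),\\
B_{T,R}=i\int_{-t_0}^{t_0}dt\,e^{ik^2t/2}\int e_\mp|u_L|^2u_L\,dx .
\end{gathered} \tag{B3}
$$

The velocities require a weighted bound. Put $\tilde u=e^{iv^2t/2}u$, $z=\partial_t\tilde u$ and $H_v=H-v^2/2$. Then

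$$
iz=H_v\tilde u-|u|^2\tilde u,\qquad i\partial_tz=H_vz-2|u|^2z-\tilde u^2\bar z ,
$$

and $\|z(-t_0)\|=O(v)$. By Gronwall's inequality and (B2), $z$ differs from its linear evolution by $\tilde O(v\delta)$. The term $|u|^2\tilde u$ also has norm $\tilde O(v\delta)$. Hence

$$
\big\|H_v\big[u(t_0)-e^{-2it_0H}u(-t_0)\big]\big\|=\tilde O(v\delta).
$$

For $k>0$ we have $|\xi|\le|k^2-v^2|/v$. The initial mismatch stays negligible with the weight $\xi$, by interpolation, because $\|Hw(-t_0)\|$ is bounded by a power of $v$. It follows that

$$
\|\xi(A_j-A_j^L)\|=\tilde O(\delta). \tag{B4}
$$

By (B2)–(B4), each quadratic expression in (6) equals its linear value, plus the terms linear in $B_j$, plus $\tilde O(\delta^2)$. These terms involve $B_j$ only for $|\xi|\le D$.

So far we have not used $T=1/2$, and $T=T_L+\tilde O(\delta)$ holds in the whole range (2). For thick barriers, (A7) gives

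$$
2T-1=\int p\tanh\pi(\sigma v-\nu+\sigma\xi)\,d\xi+\tilde O(\nu^{-1/2}).
$$

The integral is odd in $\sigma v-\nu$, with slope bounded below by a positive constant. By continuity, a height with $T=1/2$ exists. Together with (A8), this also shows that every such height satisfies

$$
|S_j(v)|^2=\tfrac12+\tilde O(\epsilon),\qquad\sigma v-\nu=\tilde O(\nu^{-1/2}), \tag{B5}
$$

where the first relation holds for all barriers and the second for thick ones.

## Appendix C: The first-order term

Write $B_j=B_j^{\rm out}+B_j^{\rm in}$ for the contributions of $|x|>\ell$ and $|x|\le\ell$.

### 1. Outside the barrier

Put $f_\pm=f(\pm x-vt)$. By (A8) and Plancherel's theorem, on $|x|>\ell$ the function $e^{iv^2t/2}u_L$ differs by $\tilde O(\epsilon)$ in $L^2$ from

$$
\big[f_+e^{ivx}+S_R(v)f_-e^{-ivx}\big]1_{x<0}+S_T(v)f_+e^{ivx}1_{x>0}.
$$

Both functions are bounded there, so this substitution changes $B_j^{\rm out}$ by $\tilde O(\epsilon t_0)=\tilde O(\delta^2)$. With the same error we can set $S_j(k)=S_j(v)$ in $e_\mp$, drop $e^{i\xi^2t/2}$, use $|S_j|^2=1/2$, and extend the plane-wave integrals to $x=0$.

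For $x>0$ the cubic term is then $\frac12S_Tf_+^3e^{ivx}$. For $x<0$ it is

$$
(f_+^2+f_-^2)f_+e^{ivx}+S_R\big(2f_+^2+\tfrac12f_-^2\big)f_-e^{-ivx},
$$

plus third harmonics. After multiplication by $e_\mp$, terms oscillating as $e^{\pm2ivx}$ or $e^{\pm4ivx}$ contribute $\tilde O(v^{-2})$, by one integration by parts in $x$.

In the remaining terms, substitute $y=\pm x-vt$. The element $y$ reaches the barrier at $t=-y/v$. We obtain

$$
B_j^{\rm out}=iS_j(v)\,\widehat{f\Theta_j}(\xi)+\tilde O(\delta^2), \tag{C1}
$$

where, apart from tails that are negligible after multiplication by $f$,

$$
\begin{aligned}
\Theta_T&=\int_{-t_0}^{-y/v}\big[f^2(y)+f^2(y+2vt)\big]dt+\tfrac12(t_0+y/v)f^2(y)\\
&=\tfrac32t_0f^2+\frac{1-\tanh y-yf^2}{2v},\\
\Theta_R-\Theta_T&=2\int_{-y/v}^{t_0}f^2(y+2vt)\,dt=\frac{1+\tanh y}{v}.
\end{aligned} \tag{C2}
$$

Up to $\tilde O(\delta^2)$, this term has three effects.

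- It contributes nothing to $T$, because $\Theta_T$ is real.
- It contributes $\frac12\int f^2(\Theta_T'-\Theta_R')\,dy=-2/(3v)$ to $v_T-v_R$.
- It contributes $i\overline{S_R}S_T\int f^2(\Theta_T-\Theta_R)\,dy=\sin\phi_L/v$ to $\operatorname{Re}\langle A_R,A_T\rangle$.

By (A1) and (A6), $B_j^{\rm in}$ is $\tilde O(\delta^2)$ for thin barriers and $\tilde O(\sigma\sqrt\nu/v)$ for thick ones. In both cases it is $\tilde O(\epsilon\delta)$. This proves Eq. (11).

### 2. Inside a thick barrier

The inner contributions to $\operatorname{Re}\langle A_R,A_T\rangle$ and to $T$ both have the form $\operatorname{Re}(iJ)$, with

$$
J=\int_{-t_0}^{t_0}dt\int_{-\ell}^{\ell}\overline{u_1}\,|u_L|^2u_L\,dx .
$$

For the first, $u_1(x,t)=u_L(-x,t)$. For the second, $u_1$ is (B1) with $e_+$ replaced by $S_T\overline{e_-}=|S_T|^2e_++S_T\overline{S_R}\,e_-$. By (A1), the region $|s|>1$ contributes $\tilde O(\delta^2)$.

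For $|s|\le1$, insert (A6) and (A7). Within their errors, $\omega$ can be replaced by $\sigma\xi$. This follows from (B5), (A4) and the bound $|q^{ia}-1|=O(|a|(q^{-1/4}+q))$. The factor $e^{-i\xi^2(t+t_0)/2}$ and the cutoff in $\xi$ can also be dropped.

Put $\tau=vt/\sigma-\tau_0$ and $g^\tau(q)=e^{\tau/2}g(e^\tau q)$. Up to a phase that cancels in $J$, the $\xi$ integral gives

$$
u_L=\nu^{1/4}\big[\mathcal Kg^\tau(X)+\tilde O(\nu^{-1/2}Z^{1/2})\big].
$$

The same formula holds for $u_1$, with $g$ replaced by $g_1(q)=g(-q)$ in the first case and by $g_1=\frac12(g+i\tilde g)$ in the second. Here

$$
\tilde g(q)=|q|^{-1/2}\int\hat f(\xi)\,|q|^{-i\sigma\xi}\,\frac{d\xi}{2\pi}\times
\begin{cases}-i\tanh\pi\sigma\xi,&q>0,\\ \operatorname{sech}\pi\sigma\xi,&q<0,\end{cases}
$$

with the last factor under the integral. This is the Mellin representation of the Hilbert transform of $g$.

We have $dt=\sigma\,d\tau/v$ and $dx=\sigma\nu^{-1/2}[1+O(Z/\sqrt\nu)]\,dX$. The error in the product of the four brackets is $\tilde O(\nu^{-1/2}Z^{-1})$, which changes $J$ by $\tilde O(\sigma/v)$. Extending the $X$ integral beyond $|X|\sim\sqrt\nu$ costs the same, since the integrand is $O(Z^{-2})$.

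Extending the $\tau$ integral to the whole line has a negligible effect. Indeed, with $\beta=\sigma/(16\max\{1,\sigma_0\})$, Eq. (A4) gives $\mathcal Kg^\tau=O(e^{-\beta|\tau|}Z^{\beta-1/2})$. Hence

$$
\begin{gathered}
J=\sigma^{5/2}v^{-1/2}I[g_1]+\tilde O(\delta^2),\\
I[g_1]=\iint\overline{\mathcal Kg_1^\tau}\,|\mathcal Kg^\tau|^2\,\mathcal Kg^\tau\,dX\,d\tau .
\end{gathered} \tag{C3}
$$

Insert (A3). The $X$ integral restricts the four arguments to $q$, $q+a$, $q+b$ and $q+a+b$, and leaves the factor $\pi^{-1}e^{-2iab}$. After rescaling these variables by $e^\tau$, the $\tau$ integral becomes the Fresnel integral $\int_0^\infty e^{-2iabr^2}dr$. Therefore

$$
I[g_1]=\frac1{4\sqrt\pi}\int\frac{1-i\operatorname{sgn}(ab)}{\sqrt{|ab|}}\;\overline{g_1(q)}\,g(q+a)\,g(q+b)\,g(q+a+b)\,dq\,da\,db . \tag{C4}
$$

To justify the exchange of integrals, first cut off $g$ and $g_1$ smoothly in $\ln|q|$, and note that truncated Fresnel integrals are $O(|ab|^{-1/2})$. Dominated convergence then removes the cutoffs. In (C3) it applies by the bounds just given, and in (C4) by the absolute convergence shown next.

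### 3. Evaluation of the coefficients

For $q<0$, put $q=-rx_3$, $q+a=rx_1$ and $q+b=rx_2$, with $(x_1,x_2,x_3)\in\triangle$. Then $ab=r^2(1-x_1)(1-x_2)>0$. The algebraic factors in (C4) combine into $dr/r$ times the measure on $\triangle$ that appears in (17).

With $x_1=\sin^2\alpha$ and $x_2=\sin^2\alpha'$, the mass of that measure is

$$
\int_{|\alpha|+|\alpha'|<\pi/2}\frac{d\alpha\,d\alpha'}{\sqrt{\cos(\alpha+\alpha')\cos(\alpha-\alpha')}}
=\frac12\left(\int_{-\pi/2}^{\pi/2}\frac{d\alpha}{\sqrt{\cos\alpha}}\right)^2=\frac{\Gamma(1/4)^4}{4\pi}.
$$

For $q>0$, put $2q+a+b=r$, $q=r\sin^2\alpha$ and $q+a=r\sin^2\alpha'$. The algebraic factors become

$$
8\,|\sin2(\alpha+\alpha')\sin2(\alpha-\alpha')|^{-1/2}\,d\alpha\,d\alpha'\,dr/r ,
$$

whose angular part is integrable. In both regions, one factor $f$ bounds the radial integral by $O(1/\sigma)$. Thus (C4) converges absolutely, and $C_\phi$ and $C_T$ are $O(\sigma^{3/2})$.

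For $g_1(q)=g(-q)$, only $q<0$ contributes, and $\sigma^{5/2}\operatorname{Re}(iI)=C_\phi$. For $g_1=\frac12(g+i\tilde g)$, we use that $I[g]$ is real and obtain $\sigma^{5/2}\operatorname{Re}(iI)=C_T$.

As $\sigma\to0$, the inner integral in (17) tends to $\int f^4=4/3$, so $C_\phi\sim c_0\sigma^{3/2}$. Moreover, $\tilde g(q)=g(-q)+O(\sigma|q|^{-1/2})$, so $C_T\sim C_\phi/2$.

For thin barriers, $\sigma^{3/2}v^{-1/2}$ and $B_j^{\rm in}$ are both $\tilde O(\delta^2)$, so the same final formulas apply. This proves Eq. (7). Since $\operatorname{Re}\langle A_R^L,A_T^L\rangle=0$ exactly, it also proves

$$
\operatorname{Re}\langle A_R,A_T\rangle=\frac{\sin\phi_L}v+\frac{C_\phi}{\sqrt v}+\tilde O(\delta^2). \tag{C5}
$$

By (A8), the imaginary part is $\sin\phi_L+\tilde O(\epsilon)$, which gives Eq. (16) for thin barriers. For thick ones, (A7) shows that $\phi_L=\pi/2$ and that the imaginary part also equals $\mathcal V+\tilde O(\nu^{-1/2})$, so it is bounded below. When dividing (C5) by it, we use the first estimate for the term $1/v$ and the second for the term $C_\phi/\sqrt v$. Both errors are $\tilde O(\delta^2)$, and Eq. (16) follows.

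## Appendix D: The Rosen–Morse barrier

### 1. Area, speed difference and contrast

Equation (9) gives $|S_{T,R}|^2=\frac12(1\pm\tanh h)$ and $S_T\overline{S_R}=\frac i2\operatorname{sech}h$. Since $|h''|\le k^{-2}$, we have $h=h_0+\mu\xi+O(\xi^2/v^2)$. Hence

$$
2T_L-1=\int p\tanh(h_0+\mu\xi)\,d\xi+O(v^{-2}).
$$

The integral is odd and increasing in $h_0$, and $h_0$ passes from above $1$ to below $-1$ in the range (2). A height with $T=1/2$ therefore exists at every width, and any such height has $h_0=\tilde O(\delta)$.

Linearizing Eq. (7) in $h_0$ gives Eq. (10), and in particular $h_0=\tilde O(\epsilon\delta)$. The first term of Eq. (11) is $G(\mu)+O(h_0^2+v^{-2})$. Since $G'(\mu)=2/3+O(\mu^2)$ and $\gamma=\mu-1/v$, Eq. (12) follows. The contrast in Sec. V follows from (B2) and $0<\mu-\pi\sigma\le1/v$.

### 2. Envelopes and mean speed

For $\operatorname{Re}z\ge-1/4$, we have $(\ln\Gamma)'=O(|z|^{-1}+\ln(2+|z|))$ and $(\ln\Gamma)''=O(1+|z|^{-2})$. Therefore

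$$
\partial_k\ln S_j=O(\epsilon\ln v),\qquad\partial_k^2\ln S_j=O(\epsilon^2) \tag{D1}
$$

for $|\operatorname{Re}\xi|\le D$ and $|\operatorname{Im}\xi|\le c=\min\{1/2,1/(4\sigma_0)\}$.

Define $U_j^L$ by $\hat U_j^L=e^{-i\xi^2t_0/2}A_j^L$. By (D1), $S_j$ is bounded by a power of $v$ in this rectangle. Moving the Fourier contour to $\operatorname{Im}\xi=-c$ shows that $U_j^L$ is admissible. By (A2),

$$
e^{iv^2t_0/2}u_L(x,t_0)=U_T^L(x-D)e^{ivx}+U_R^L(-x-D)e^{-ivx}. \tag{D2}
$$

The true envelopes are

$$
U_{T,R}(y)=e^{iv^2t_0/2-iv(y+D)}\,u(\pm(y+D),t_0)\,1_{y>-D}.
$$

By (B2), they differ from $U_j^L$ by $\tilde O(\delta)$ in $L^2$.

If $\sigma v\le D$, then $U_j^L$ and $F_\sigma$ both equal $f/\sqrt2$ up to a phase and $\tilde O(\delta)$. If $\sigma v>D$, then $\kappa-\lambda=\sigma\xi+\tilde O(\delta)$. The three gamma functions of large argument in (9) have combined modulus $e^{\pi(\kappa-\lambda)/2}/\sqrt{2\pi}$, up to a negligible relative error. By Stirling's formula, their phase is linear in $\xi$ up to $\tilde O(\sigma/v)$. This proves Eq. (13).

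Now use the conservation of $\langle u,H_vu\rangle-\frac12\int|u|^4dx$, whose initial value is $-1/3$:

$$
v(v_T+v_R-2v)+\tfrac12\sum_j\|\xi A_j\|^2-\tfrac12\int|u(x,t_0)|^4dx=-\tfrac13 .
$$

By (B4), the sum is $2/3+\tilde O(\delta)$. By (B2), $\int|w|^4dx=\tilde O(v\delta^3)=\tilde O(\delta)$. The packets in (D2) are bounded, so the last integral is $2\int|F_\sigma|^4dy+\tilde O(\delta)$. This proves Eq. (14).

For the sign of the bracket, write the two quartic integrals in Fourier space. The moduli of the multipliers of $\hat f$ are $m_\pm=[(1\pm\tanh\pi\sigma\xi)/2]^{1/2}$. Hölder's inequality and $m_+^4+m_-^4<1$ give $\sum_\pm\prod_{i=1}^4m_\pm(\xi_i)<1$. Since $\hat f>0$, it follows that $2\int|F_\sigma|^4<\int f^4=4/3$.

### 3. Soliton content

The Zakharov–Shabat problem for an envelope $U$ is

$$
\psi_1'=-i\zeta\psi_1+U\psi_2,\qquad\psi_2'=i\zeta\psi_2-\bar U\psi_1 .
$$

An eigenvalue $\zeta$ in the upper half-plane represents a soliton of amplitude $2\operatorname{Im}\zeta$ and speed $v-2\operatorname{Re}\zeta$ [14]. For $U=f/\sqrt2$ there is exactly one, $\zeta=i(\sqrt2-1)/2$, and it is simple [19]. Its eigenfunction is $\psi=f^{1/\sqrt2}(e^{-y/2},-e^{y/2})$.

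Multiplication by an $L^2$ function is bounded from $H^1$ to $L^2$. Regular perturbation theory [20] therefore gives, for a small change $U_1$ of the envelope,

$$
\Delta\zeta=-i\,\frac{\int(U_1\psi_2^2+\bar U_1\psi_1^2)\,dy}{2\int\psi_1\psi_2\,dy}+O(\|U_1\|^2). \tag{D3}
$$

For $U_1=i\theta f/\sqrt2$ with real $\theta$, the first term equals $-\frac12\langle\theta'\rangle$, where the average has weight $f^{\sqrt2}$.

Remove from $U_j$ the constant phase and the translation given by $\arg S_j(v)$ and its derivative. Neither operation changes $\zeta$. The result differs from $f/\sqrt2$ by $O(\epsilon)+\tilde O(\delta)$ in $L^2$.

By (D1) and $h_0=\tilde O(\epsilon\delta)$, the linear envelope becomes $2^{-1/2}(f\mp\frac i2\mu f'+it_0f'')$, up to $O(\epsilon^2)+\tilde O(\epsilon\delta)$. The functions $\psi_{1,2}^2$ are admissible, so (A2), (B3) and (C1) give their pairings with $U_j-U_j^L$ up to $\tilde O(\epsilon\delta)$. Within these errors, (D3) applies with

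$$
\theta_{T,R}=\pm\tfrac12\mu\tanh y+t_0(1-2f^2)+\Theta_{T,R}.
$$

Only the odd part of $\theta$ contributes. By (C2), it is $\pm\frac12\gamma\tanh y-yf^2/(2v)$. Integration by parts gives $\langle f^2\rangle=2-\sqrt2$ and $\langle(yf^2)'\rangle=3\sqrt2-4$. The shift of $\zeta$ is real at this order, so the amplitude is unchanged, and Eq. (15) follows.
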